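# Spinon Confinement near the Majumdar–Ghosh Point without the Two-Spinon Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spectrum of weakly confined spinons from the full Hamiltonian of the $J_1-J_2-\delta$ chain on the line $2J_2/J_1=1-\delta$. At $\delta=0$ we prove that two spinons with zero total momentum have no bound state below their continuum and no threshold resonance. The gap of the Majumdar–Ghosh chain is therefore exactly twice the spinon gap, and we show that it lies between $0.23375J_1$ and $0.23395J_1$. At small $\delta$ we prove the Airy law for the triplet and singlet levels. We also obtain exact expressions for the leading singlet–triplet splitting and spectral weight.

## I. Introduction

Spin-Peierls compounds such as CuGeO$_3$ [1] have made the frustrated, dimerized Heisenberg chain a standard model of confinement. At the Majumdar–Ghosh (MG) point [2] the chain has two dimer ground states, and the walls between them are spinons [3]. A bond alternation $\delta$ ties the spinons together with a linear potential. Affleck [4] and Uhrig *et al.* [5] argued that the resulting levels follow the zeros of the Airy function, as McCoy and Wu had found for the Ising model [6].

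Byrnes, Murphy and Sushkov [7] added boundary conditions and a contact attraction to this picture. They obtained the singlet–triplet splitting $\frac{15}{8}\delta$ and the triplet spectral weight $\frac32\delta$ at momentum $\pi$. Series expansions give $2.25(5)\delta$ for the splitting [8], while Ref. [9] took the weight to vanish as $\delta^{1/3}$. For the XXZ chain, whose scattering amplitudes are known, Rutkevich related the correction to the Airy law to a scattering length [10].

These treatments of the MG chain keep only two spinons, although no small parameter suppresses further pairs. They also require that the spinons do not bind at $\delta=0$, for which the evidence is numerical [11]. The rigorous results known to us establish a nonzero gap [12] and variational upper bounds on it [13].

The purpose of this work is to remove both assumptions. We put $J_1=1$ and approach the MG point along the line $2J_2=1-\delta$ used in Refs. [8,9]. We prove that the spinon gap satisfies

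$$0.116875<\Delta<0.116975, \tag{1}$$

and that the gap at $\delta=0$ equals $2\Delta$. At total momentum $K=0$ or $\pi$, the spectrum within $O(\delta^{2/3})$ of $2\Delta$ consists of exactly one triplet and one singlet for each zero $z_n$ of the Airy function. For fixed $n$,

$$E_n^{t,s}=2\Delta+|z_n|\left(\tfrac{9\tau}{4}\right)^{1/3}\delta^{2/3}+\left(\alpha-\tfrac32a_{t,s}\right)\delta+\alpha_n\delta^{4/3}+O(\delta^{5/3}). \tag{2}$$

Here $\tau>0$ is the curvature of the exact spinon band, $a_{t,s}$ are the exact scattering lengths, and $\alpha,\alpha_n$ do not depend on the spin. The splitting and the triplet weight at $K=\pi$ are

$$E_n^s-E_n^t=\tfrac32(a_t-a_s)\delta+O(\delta^{5/3}),\qquad Z_n=Z\delta+O(\delta^{4/3}), \tag{3}$$

with $Z>0$ independent of $n$.

Section II rewrites the chain as a Markov process. Section III treats one spinon, Section IV two spinons at $\delta=0$, and Section V the confined pair. Our conclusions are in Section VI. All numerical inequalities can be checked by hand.

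## II. The $J_1-J_2-\delta$ model as a Markov process

We consider the infinite chain

$$H=\sum_i\left[\left(1+(-1)^{i+1}\delta\right){\bf S}_i\cdot{\bf S}_{i+1}+\tfrac{1-\delta}{2}\,{\bf S}_i\cdot{\bf S}_{i+2}\right].$$

Up to a constant,

$$H=(1-\delta)H_g,\qquad H_g=H_0+g\mathcal N,\qquad g=\frac{2\delta}{1-\delta}. \tag{4}$$

Here $H_0$ is $\frac34$ times the sum of the spin-$\frac32$ projectors of three consecutive spins, and $\mathcal N$ counts triplets on the strong bonds $(2n-1,2n)$. The product of singlets $|s_n\rangle$ on these bonds has zero energy. We work in the Hilbert space of its local excitations.

Nakamura found that a Kennedy–Tasaki transformation removes the signs from this model [14]. We use the following version. Give each weak bond $(2n,2n+1)$ a colour $c_n\in\{0,1,2,3\}$, and add colours in $\mathbb Z_2\times\mathbb Z_2$. Let $c_n=0$ far to the left and $c_n=\beta$ far to the right. The states

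$$|c\rangle=\bigotimes_n(\pm)\,\sigma^{c_{n-1}}_{2n-1}\sigma^{c_n}_{2n}|s_n\rangle ,$$

with $\sigma^0=1$ and the minus sign when $c_n\ne0$, form an orthonormal basis. The conserved colour $\beta$ gives the parities under spin rotations by $\pi$.

For $a\neq0$ the operator $-\sigma^a_{2n}\sigma^a_{2n+1}$ adds $a$ to $c_n$. The singlet projector of a weak bond is therefore the average $E_n$ over $c_n$. That of a strong bond is $D_n=\mathbf 1[c_{n-1}=c_n]$. Hence

$$H_0=\sum_n(h_n^-+h_n^+),\qquad h_n^-=\tfrac34-(E_n-D_n)^2,\qquad h_n^+=\tfrac34-(E_n-D_{n+1})^2 .$$

The operator $-h_n^\pm$ generates a simple process. If $c_n\ne c_{n\pm1}$, then $c_n$ jumps at rate $\frac14$ to each of the other two colours. This is a kinetically constrained dynamics of the Fredrickson–Andersen type [15]. Each pair of configurations joined by a jump contributes $\frac14|f(c)-f(c')|^2$ to $\langle f,H_0f\rangle$.

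An excited configuration is a translate of a *word* $c_1\dots c_N$, where $c_0=0\ne c_1$ and $c_N\neq\beta=c_{N+1}$. States with $K=0$ or $\pi$ are functions of the word. Other momenta only add phases to the jumps, so they cannot have a lower minimum energy.

There are $9\cdot4^{N-2}$ words of length $N\ge2$. For $\beta\ne0$ the empty word is a single triplet. Every word can grow in two ways at each end. It can shrink at the left or right end when

$$\Pi_L=\mathbf 1[c_2\notin\{0,c_1\}]\qquad\text{or}\qquad \Pi_R=\mathbf 1[c_{N-1}\notin\{\beta,c_N\}]$$

equals one. We put $v_j=2\Pi_j-1$ for $j=L,R$, and write $H_{\rm int}$ for the jumps that preserve $N$. The inequality $(f-f')^2\ge(1-x)f^2-(x^{-1}-1)f'^2$ gives, for any $x_N>0$,

$$H_0\ge\bigoplus_N\left[H_{\rm int}+1-x_N-\tfrac14(x_{N-1}^{-1}-1)(\Pi_L+\Pi_R)\right]. \tag{5}$$

For $N\geq3$ let $h_L=h_1^-+h_2^-$ and $h_R=h_N^++h_{N-1}^+$. Under $h_j$ the sign $v_j$ flips at rate $\frac12$, so $h_jv_j=v_j$. The operator $h_j-2y\Pi_j$ then has a positive eigenvector in the span of $1$ and $v_j$. By the Perron–Frobenius theorem, for all real $y$,

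$$h_j-2y\Pi_j\ge\tfrac12-y-\sqrt{\tfrac14+y^2}. \tag{6}$$

Take $x_0=\frac{25}{32}$, $x_1=\frac{16}{25}$ and $x_N=\frac12$ otherwise. The brackets in (5) are at least $\frac7{32},\frac{11}{50},\frac7{32}$ for $N=0,1,2$, and at least $(5-\sqrt{17})/4$ for $N\ge3$. Thus every excitation costs at least $\frac7{32}$. The same proof covers an open chain if a triplet on either terminal bond costs an extra $\frac14$, which replaces the lost term $(1-x_N)/2$.

This also bounds the gap inside a word. Let $N\geq3$, let $P_L$ average over $c_1,c_2$, and let $P_R$ average over $c_{N-1},c_N$. Let $Q$ project on functions with zero mean over words of length $N$. Then

$$\sum_{n=2}^{N-2}(h_n^++h_{n+1}^-)+\tfrac14(2-P_L-P_R)\ge\tfrac7{32}Q. \tag{7}$$

Indeed, a Fourier transform in $c_2,\dots,c_{N-1}$ turns $E_2,D_3,\dots,E_{N-1}$ into the singlet projectors of an open chain. Since $P_L\le E_2$ and $P_R\le E_{N-1}$, the open-chain bound proves (7) on the kernel of $E_2\cdots E_{N-1}$. On its range, the last term on the left is at least $\frac14Q$.

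We finally need a refinement of (6):

$$S_j:=h_j-\tfrac18v_j-\tfrac14(1-P_j)+\tfrac1{48}P_j\ \ge\ \tfrac34\,|v_j-\tfrac16\rangle\langle v_j-\tfrac16| . \tag{8}$$

Here and below, scalar products at fixed $N$ are normalized averages. It suffices to check (8) for $j=L$ on the twelve-dimensional space of functions of $c_1,c_2$.

The functions invariant under permutations of the colours $1,2,3$ are spanned by $1$, $v_L$ and $v'=\mathbf 1[c_2=0]-\mathbf 1[c_2=c_1]$. On the first two, (8) is an equality, and $S_Lv'=\frac38v'$.

To treat their complement, write $h_L=\frac34(2-\bar E-\bar F)$. The projector $\bar E$ averages over $c_1\ne0$, and $\bar F$ averages over $c_2\ne c_1$, acting trivially if $c_2=c_1$. On the complement, the range of $\bar E$ consists of the functions $f(c_2)$ with $f(0)=\sum f=0$, and $\bar E\bar Ff=\frac49f$. Hence $h_L\ge\frac34-\frac12P$, where $P$ projects on the vectors $f+\frac32\bar Ff$. These vectors have the fraction $\frac7{20}$ of their weight on $\Pi_L=1$. Therefore $\frac12P(\frac12-\frac18v_L)^{-1}P=\frac{74}{75}P$, which gives $S_L\ge0$ on the complement.

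Equations (7) and (8) yield, for $N\geq 3$,

$$H_{\rm int}-\tfrac18(v_L+v_R)\ge S_L+S_R+\tfrac7{32}Q-\tfrac1{24}. \tag{9}$$

## III. One spinon

Let $\psi_N$ be the wave function on words of length $N$, multiplied by the square root of their number. For $N\ge3$,

$$(H_0\psi)_N=H_{\rm int}\psi_N+\sum_j\left[(\tfrac12+\tfrac14\Pi_j)\psi_N-A_j\psi_{N-1}-A_j^\dagger\psi_{N+1}\right]. \tag{10}$$

Here $(A_Lf)(c_1c_2\dots)=\frac12\Pi_Lf(c_2\dots)$, and $A_R$ is its mirror image. The operator $4A_j^\dagger$ averages over the two extensions of a word, so $\|A_j^\dagger f\|\le\|\Pi_jf\|/\sqrt8$.

The second dimer ground state is the constant function of the colours. A single spinon is therefore described by functions of a semi-infinite word $c_1c_2\dots$ with the uniform measure. Dropping the index $L$, its Hamiltonian at momentum $q$ per dimer is

$$H_1(\kappa)=H_{\rm int}+\tfrac12+\tfrac14\Pi-e^{-\kappa}A-e^{\kappa}A^\dagger,\qquad\kappa=iq .$$

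The constant function gives the variational dispersion $\frac58-\frac12\cos q$ of Ref. [3].

Replacing a function by its root mean square over permutations of the colours $1,2,3$, and $q$ by zero, does not raise the energy. Thus $\Delta$ is the bottom of the spectrum of $H_1=H_1(0)$ on permutation-invariant functions. As in (5) and (6), $H_1\ge h+\frac14-\frac14\Pi>0.109$.

We sort these functions by *depth*. Depth one means constant. Depth $m\ge2$ means a function of $c_1,\dots,c_m$ with zero mean over $c_m$. Then $H_1$ is block tridiagonal. For $m\ge2$ its diagonal block $B_m$ is the compression of $1+\sum_{n\le m}h_n^-+\sum_{n<m}h_n^+$, with functions extended by zero to $c_1=0$. The block that raises the depth is $T=C-A$, where $C=h_m^+-\frac12$.

The jump rules give

$$H_11=\tfrac18-\tfrac18v,\qquad H_1v=-\tfrac18+\tfrac{17}8v+\tfrac12Y, \tag{11}$$

$$B_3Y=\tfrac52Y+\tfrac38Y',\qquad B_3Y'=\tfrac94(Y+Y'). \tag{12}$$

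The orthogonal functions $Y,Y'$ are listed in Table I. Their squared norms are $\frac12$ and $3$.

*Table I. Two functions of depth three. Each column represents a class of words under colour permutations.*

| $c_1c_2c_3$ | 100 | 101 | 102 | 110 | 111 | 112 | 120 | 121 | 122 | 123 |
|---|---|---|---|---|---|---|---|---|---|---|
| $16\times$ weight | 1 | 1 | 2 | 1 | 1 | 2 | 2 | 2 | 2 | 2 |
| $Y$ | 1 | −1 | 0 | −1 | 1 | 0 | 1 | −1 | 0 | 0 |
| $Y'$ | −4 | 0 | 2 | −2 | −2 | 2 | 1 | −1 | −1 | 1 |

Reflection of the spin chain acts at depth $m\geq2$ as a Kramers–Wannier transformation,

$$(\mathcal Rf)(c')=2^{-m}\sum_cf(c)\prod_{n=1}^m\epsilon(c_n+c_{n-1},c'_{m+1-n}).$$

The sign $\epsilon(a,a')$ is $-1$ exactly when $\sigma^a$ and $\sigma^{a'}$ anticommute. This orthogonal involution exchanges $D_n$ with $E_{m+1-n}$. It also exchanges appending a free colour with prefixing the colour $0$. Hence it preserves $B_m$ and exchanges $C$ with $-A$. Direct evaluation gives $\mathcal Rv=v$ and $\mathcal Rv'=-v'$. With $\mathcal R1=1$ it commutes with $H_1$.

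Let $h',\Pi'$ be the reflections of $h,\Pi$. For $m\ge4$, and $\xi,\xi'$ of depths $m,m-1$, we obtain

$$B_m\ge1+h+h'+\tfrac14(\Pi+\Pi'),\qquad|\langle\xi,T\xi'\rangle|\le\frac{\|\Pi\xi\|+\|\Pi'\xi\|}{\sqrt8}\,\|\xi'\|. \tag{13}$$

In particular, $2|\langle\xi,T\xi'\rangle|\le\frac38\|\xi'\|^2+\frac23\langle\xi,(\Pi+\Pi')\xi\rangle$. Equation (6) with $y=\frac5{24}$ gives $B_m-\frac38-\frac23(\Pi+\Pi')\ge\frac18$. Consequently, at any energy below $\frac18$, eliminating all depths beyond $m\ge3$ replaces $B_m$ by $B_m-\Sigma_m$, where $0\le\Sigma_m\le\frac38$.

We also have $B_3\ge1+h+\frac14\Pi\geq1.109$, $B_2\ge\frac32$ and $\|T\|^2\le\frac12$. One more elimination shows that $H_1\ge\frac18$ on the functions orthogonal to the constant. Equation (11) gives $\Delta<\frac18$, so $\Delta$ is a simple isolated eigenvalue.

Write its eigenvector as $\phi=\sum_m\xi_m$ with $\xi_1=1$, and put $\eta_m=\|\xi_m\|$. Reflection symmetry gives $\xi_2=bv$. From (11), $\xi_3=-\frac b2GY$ with $G=(B_3-\Delta-\Sigma_3)^{-1}$, and

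$$b=1-8\Delta,\qquad b\left(16+b-2\langle Y,GY\rangle\right)=1 .$$

By (12),

$$2\langle Y,(B_3-x)^{-1}Y\rangle=\frac{\frac94-x}{(\frac52-x)(\frac94-x)-\frac{27}{32}} .$$

Since $0.109\le\Delta+\Sigma_3\le\frac12$, we find $0.5<2\langle Y,GY\rangle<0.66$. Thus $0.0642<b<0.065$, which proves (1). The interval is narrower than the error bar of the DMRG value $0.1170(2)$ [11].

We next bound the tail of $\phi$. We have $\|(B_3-0.3)^{-1}Y\|\le0.626\|Y\|$ by (12), and $\|\Delta+\Sigma_3-0.3\|\le0.192$. The resolvent identity gives

$$\eta_3\le\frac{0.065}{\sqrt8}\,\frac{0.626}{1-0.192/0.809}<0.019 .$$

For $m\ge4$, take the scalar product of $(B_m-\Delta-\Sigma_m)\xi_m=-T\xi_{m-1}$ with $\xi_m$. By (13) the right side is at most $0.35\langle\xi_m,(\Pi+\Pi')\xi_m\rangle+\eta_{m-1}^2/5.6$. Equation (6) with $y=0.05$ then gives $0.403\,\eta_m^2\le\eta_{m-1}^2/5.6$. Hence

$$\eta_m\le\tfrac23\eta_{m-1}\ \ (m\ge4),\qquad \sum_{m\ge3}\eta_m\le0.057,\qquad\Big\|\sum_{m\ge3}\xi_m\Big\|\le0.0255,\qquad\|\phi-1\|\le0.07. \tag{14}$$

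## IV. Two spinons at zero dimerization

Let $\xi_m^L$ and $\xi_m^R$ be copies of $\xi_m$ attached to the two ends of a word. The right copy is read backwards, with the colours $0$ and $\beta$ interchanged. For $N\geq2$ we describe two spinons at rest by

$$\Psi_N=\sum_{m+m'\le N}\xi_m^L\xi_{m'}^R=\phi^L_{N-1}+\phi^R_{N-1}-1+\Xi_N, \tag{15}$$

and we put $\Psi_0=\Psi_1=0$. Here $\phi_m=\sum_{k\le m}\xi_k$, and $\Xi_N$ collects the terms with $m,m'\ge2$. The mean of $\Psi_N$ is one, $\|\Xi_N\|\le0.0086$, and $\|\Psi_N-1\|\le0.15$.

For a real state $\psi$ of finite support and $N\ge3$, write $\psi_N=u_N\Psi_N+\chi_N$ with $\chi_N$ of zero mean. Put $d_N=u_{N+1}-u_N$. We shall prove that, for every $\beta$ and some $k_0>0$,

$$\mathcal E(\psi):=\langle\psi,(H_0-2\Delta)\psi\rangle\ge k_0\Big[\sum_{N\le2}\|\psi_N\|^2+u_3^2+\sum_{N\ge3}\left(d_N^2+\|\chi_N\|^2\right)\Big]. \tag{16}$$

Positivity excludes a bound state below $2\Delta$. The term $u_3^2$ excludes a resonance at $2\Delta$.

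**Short words.** Apply (5) only to the jumps from $N=0,1,2$ to $N+1$, and use $2\Delta<0.234$. For $\beta=0$ take $x_1=0.765$ and $x_2=0.61$. For $\beta\ne0$ take $x_0=0.765$ and $x_1=x_2=0.61$. The brackets with $N\le2$ exceed $0.234$ even without $H_{\rm int}$, except when $N=2$ and $\beta\ne0$.

In that case let $\beta=1$, and group the words as $\{23,32\}$, $\{12,13,20,30\}$, $\{22,33\}$, $\{10\}$. On functions of these classes,

$$H_{\rm int}=\frac14\begin{pmatrix}6&-4&-2&0\\-2&5&-1&-2\\-2&-2&4&0\\0&-8&0&8\end{pmatrix},\qquad\Pi_L+\Pi_R={\rm diag}(2,1,0,0).$$

The positive vector $f=(109,100,91,93)$ satisfies $[H_{\rm int}-0.16(\Pi_L+\Pi_R)]f\ge-0.155f$ entrywise. By the Perron–Frobenius theorem this bracket is at least $0.235$.

For the remaining jumps we use $\frac12(f-\frac12f')^2=\frac14(f'-f)^2+\frac14f^2-\frac18f'^2$. Apart from a positive multiple of $\sum_{N\le2}\|\psi_N\|^2$, the energy $\mathcal E$ is then at least

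$$0.09\sum_j\|\Pi_j\psi_3\|^2+\sum_{N\ge3}\Big[\langle\psi_N,W\psi_N\rangle+\tfrac14\sum_j\|\nabla_j\psi\|_N^2\Big]. \tag{17}$$

Here $\|\nabla_j\psi\|_N^2$ is the mean of $(\psi_{N+1}-\psi_N)^2$ over words and their extensions at end $j$. By (9),

$$W:=H_{\rm int}+\tfrac14-2\Delta-\tfrac18(v_L+v_R)\ \geq\ 0.193+S_L+S_R\quad\text{on the range of }Q. \tag{18}$$

**Residual of the comparison state.** Let $\rho=(H_0-2\Delta)\Psi$. The two factors of each term in (15) depend on different letters, so (10) acts on them as the sum of two copies of $H_1$. Only the cutoff $m+m'\le N$ leaves a residual.

Two kinds of terms cross the cutoff. One is the change of depth at fixed $N$ by $C$ or $C^\dagger$, where $C1=v/8$. The other is the hop of a constant factor, with amplitude $-\frac14$. Collecting them gives $\rho_N=\rho_N^L+\rho_N^R+\pi_N$ for $N\ge3$, with

$$\rho_N^L=\left(h_{N-1}^+-\tfrac14+\tfrac{v_R-b}8\right)\xi_{N-1}^L-\left[(C^\dagger+\tfrac14)\xi_N\right]^L, \tag{19}$$

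$$\pi_N=\sum_{\substack{m+m'=N\\ m,m'\ge2}}\left[(C\xi_m-C^\dagger\xi_{m+1})^L\xi_{m'}^R+(L\leftrightarrow R)\right].$$

The restriction $c_N\ne\beta$ increases a squared norm by at most the factor $\frac43$. The last term of (19) therefore has norm at most $\frac12\eta_N$, and $\|\rho_N^L\|\le\frac58\eta_{N-1}+\frac12\eta_N$.

Since $\|h_m^+-\frac12\|\le\frac12$, each bracket in $\pi_N$ has norm at most $1.48\,\eta_m\eta_{m'}$. Each also has zero mean. Thus $\pi_3=0$ and, with $l=N-4\geq0$,

$$\|\pi_N\|\le(0.0063+0.0013\,l)(2/3)^l. \tag{20}$$

The first term of (19) equals $S_R\xi_{N-1}^L+(\frac14v_R-\frac b8)\xi_{N-1}^L$. For $N\ge4$ it follows that

$$\|\rho_N-S_R\xi_{N-1}^L-S_L\xi_{N-1}^R\|\le1.184\,\eta_{N-1}+\|\pi_N\|\le r_N:=0.029\,(0.7)^l. \tag{21}$$

**Expansion of the energy.** Substituting $\psi=u\Psi+\chi$ turns the sum over $N$ in (17) into

$$\sum_{N\ge3}\Big[\tfrac14\sum_j\|d_N\Psi_N+\nabla_j\chi\|_N^2+\langle\chi_N,W\chi_N\rangle+2u_N\langle\chi_N,\tilde\rho_N\rangle+u_N^2\langle\Psi_N,\tilde\rho_N\rangle+d_N^2\langle\Lambda_N,\Psi_N\rangle-2d_N\langle\Lambda_N,\chi_N\rangle\Big]. \tag{22}$$

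Here $\Lambda_N=\sum_j(A_j^\dagger\Psi_{N+1}-\frac14\Psi_N)$, and $\tilde\rho_N=\rho_N$ for $N\ge4$. The gradient between $N=2$ and $N=3$ is absent from (17), so $\tilde\rho_3=\rho_3-\frac12(\Pi_L+\Pi_R)(\Psi_3-1)$.

From (15),

$$4A_L^\dagger\Psi_{N+1}-\Psi_N-b=4A_L^\dagger\Big(\sum_{m=3}^N\xi_m^L+\Xi_{N+1}\Big)-(\phi_{N-1}^L-1)-\Xi_N+\xi_N^R .$$

By (14) the right side has norm below $0.15$. Only $\xi_N^R$ contributes to its mean, by at most $\eta_N/\sqrt3$. Hence $\|\Lambda_N-b/2\|\le0.075$, and the mean of $\Lambda_N$ exceeds $0.026$. This makes $\langle\Lambda_N,\Psi_N\rangle$ positive. The last two terms of (22) are thus at least $-0.15|d_N|\,\|\chi_N\|$.

**Words with $N\ge4$.** Let $\omega(c)=\frac13-\frac43\mathbf 1[c=\beta]$. The mean of $v_R$ over $c_N$ is $\omega(c_{N-1})$, and the density of $c_N$ relative to a uniform colour is $1+\omega(c_N)$. Define the one-spinon averages

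$$\mu_m=\langle\omega(c_m)\phi_{m-1},\xi_m\rangle,\qquad\nu_m=\langle\omega(c_m),\xi_m\rangle.$$

Since $\|\omega\|^2=\frac13$, we have $|\mu_m|\le0.58\,\eta_m$ and $|\mu_m-\nu_m|\le0.041\,\eta_m$.

We complete the squares in $S_L$ and $S_R$, and use (8), (18) and (21). The second, third and fourth terms of (22) are together at least

$$0.193\|\chi_N\|^2-2r_N|u_N|\,\|\chi_N\|+\tfrac34\sum_j\left(\langle v_j,\chi_N\rangle+u_N\nu_{N-1}\right)^2+u_N^2I_N, \tag{23}$$

where $I_N=\langle\Psi_N,\rho_N\rangle-2\langle\xi_{N-1}^L,S_R\xi_{N-1}^L\rangle$.

To estimate $I_N$, write $\Psi_N=\phi_{N-1}^L+b\phi_{N-2}^Lv_R+\Upsilon$, where $\|\Upsilon\|\le0.0295$. Using (19) and $h_Rv_R=v_R$, we find

$$\langle\Psi_N,\rho_N^L\rangle-\langle\xi_{N-1}^L,S_R\xi_{N-1}^L\rangle=\theta\mu_{N-1}-\tfrac14\mu_N+\text{four further terms},$$

where $\theta=\frac18+\frac34b-\frac18b^2$ lies between $0.172$ and $0.174$. Omitting the superscript $L$, the four terms are

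$$\langle\xi_{N-1},(\tfrac14v_R-\tfrac b8)\xi_{N-1}\rangle,\quad-\langle\xi_{N-1},C^\dagger\xi_N\rangle,\quad-b\langle\phi_{N-2}v_R,(C^\dagger+\tfrac14)\xi_N\rangle,\quad\langle\Upsilon,\rho_N^L\rangle .$$

Their moduli are at most $0.005$, $0.0045$, $0.0218$ and $0.0283$ times $\eta_{N-1}$. Adding the mirror terms and $\pi_N$ gives

$$I_N\ge2\theta\mu_{N-1}-\tfrac12\mu_N-0.12\,\eta_{N-1}-0.15\|\pi_N\|. \tag{24}$$

The mean of $d_m\Psi_m+\nabla_j\chi$ is $d_m+\langle v_j,\chi_{m+1}\rangle$. The first term of (22) at $N=m$ and the squares in (23) at $N=m+1$ therefore sum to at least $\frac38(d_m-u_{m+1}\nu_m)^2$. We combine this with the terms containing $\mu_m$. For $m\ge3$,

$$\begin{aligned}
&\tfrac38(d_m-u_{m+1}\nu_m)^2+\mu_m\left(2\theta u_{m+1}^2-\tfrac12u_m^2\right)\\
&\quad\ge\tfrac38d_m^2-|\mu_m|\left|(2\theta-\tfrac12)u_m^2+(4\theta-\tfrac34)u_md_m+(2\theta-\tfrac34)d_m^2\right|-\tfrac34|\mu_m-\nu_m|\,|d_mu_{m+1}|\\
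&\quad\ge0.367\,d_m^2-0.1\,\eta_mu_m^2 .
\end{aligned}\tag{25}$$

**Words with $N=3$.** Here the terms containing $v_Lv_R$ cancel, leaving

$$\tilde\rho_3=bS_Rv_L+bS_Lv_R-\tfrac b2-b'(v_L+v_R)-\rho' .$$

We have put $b'=\frac b2+\frac{b^2}8$ and $\rho'=\sum_j[(C^\dagger+\frac14)\xi_3]^j$. These satisfy $\|\rho'\|\le r_3:=0.019$ and

$$\langle\Psi_3,\rho'\rangle\le\tfrac12\mu_3+2b\left(\tfrac1{\sqrt8}+\tfrac12\right)\eta_3\le\tfrac12\mu_3+0.0022.$$

Let $p=\langle v_L,v_R\rangle$, which is $\frac13$ for $\beta=0$ and $-\frac19$ otherwise. Put $y_j=\langle v_j,\chi_3\rangle+bpu_3$. The Schwarz inequality gives $\|\Pi_j\psi_3\|^2\ge\frac12[(1+b)u_3+y_j]^2$.

Including the first term of (17), the last two terms of (23) are now replaced by

$$\sum_j\left\{0.045[(1+b)u_3+y_j]^2+\tfrac34y_j^2-2b'u_3y_j\right\}-u_3^2\left[\tfrac b2+2bb'+bp\left(\tfrac14-\tfrac32b-2b'\right)\right]-u_3^2\langle\Psi_3,\rho'\rangle .$$

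The sum over $j$ is at least $0.101u_3^2$, and the square bracket following it is below $0.039$. The total is at least $(0.0598-\frac12\mu_3)u_3^2$. Its $\mu_3$ term is the one used in (25) at $m=3$.

**Summation.** The terms linear in $\|\chi_N\|$ obey

$$2\left(r_N|u_N|+0.075|d_N|\right)\|\chi_N\|\le0.19\|\chi_N\|^2+7.9\,r_N^2u_N^2+0.089\,d_N^2 .$$

Collecting all the estimates, we find that (17) is at least

$$0.003\sum_{N\geq3}\|\chi_N\|^2+\mathcal D-\sum_{N\ge4}U_Nu_N^2,$$

where

$$\mathcal D=0.055\,u_3^2+0.27\sum_{N\geq3} d_N^2,\qquad U_N=0.0045\,(0.7)^{N-4}+0.0067\,(0.49)^{N-4}.$$

The Schwarz inequality gives $u_N^2\le[1/0.055+(N-3)/0.27]\,\mathcal D$. Since $\sum U_N<0.029$ and $\sum(N-3)U_N<0.076$, we obtain $\sum U_Nu_N^2\le0.81\,\mathcal D$. This proves (16).

## V. Confined spinons

In this section $\gamma$ denotes a positive constant that may change from line to line.

**Slow spinons.** For small complex $\kappa$, the eigenvalue $\Delta$ continues to an analytic eigenvalue $\lambda(\kappa)$ of $H_1(\kappa)$. It is even because $H_1(\kappa)^T=H_1(-\kappa)$. We write

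$$2\lambda(\kappa)=2\Delta-\tau\kappa^2+\tau'\kappa^4+\dots,$$

so that the spinon dispersion is $\Delta+\frac12\tau q^2+\dots$. We normalize the eigenvector by $\langle\phi,\phi(\kappa)\rangle=\|\phi\|^2$.

Its depth components decay exponentially, uniformly in $\kappa$, by the Combes–Thomas argument [16]. Indeed, $H_1-\Delta$ is invertible on depths $m\ge2$. Both a small $\kappa$ and conjugation by $e^{\gamma m}$ with small $\gamma$ are small bounded perturbations of it.

Inserting $\phi(\kappa)$ in the double sum (15) defines $\Psi(\kappa)=\sum_k\kappa^k\Psi^{(k)}$. The cutoff argument of Section IV gives

$$\left(H_0-2\lambda(\kappa)\right)e^{\kappa N}\Psi(\kappa)=e^{\kappa N}\sum_k\kappa^k\rho^{(k)},\qquad\|\rho_N^{(k)}\|=O(e^{-\gamma N}). \tag{26}$$

Let $w=\mathcal N-\frac34N$. Up to exponentially small errors, both factors in (15) can be cut at depth $N/3$. They are then independent, and the letters between them are uniform. It follows that $\|w\Psi_N^{(k)}\|=O(\sqrt N)$. It also follows that $\langle\Psi_N^{(j)},\Psi_N^{(k)}\rangle$ and $\langle\Psi_N^{(j)},w\Psi_N^{(k)}\rangle$ converge exponentially to limits independent of $\beta$. In particular,

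$$\langle\Psi_N,\Psi_N^{(k)}\rangle\to\|\phi\|^4\delta_{k0},\qquad\langle\Psi_N,w\Psi_N\rangle\to w_0\|\phi\|^4, \tag{27}$$

which defines $w_0$.

For a smooth, rapidly decreasing function $F$ and a constant $a$, put

$$(\mathcal JF)_N=\sum_{k=0}^4\varepsilon^kF^{(k)}(X)\Psi_N^{(k)},\qquad X=\varepsilon(N+a).$$

Taylor's formula and (26) give

$$(H_0-2\Delta)\mathcal JF=\mathcal J\left(-\tau\varepsilon^2F''+\tau'\varepsilon^4F^{(4)}\right)+\sum_{k=0}^4\varepsilon^kF^{(k)}\rho^{(k)}+O(\varepsilon^5), \tag{28}$$

with a remainder that decreases rapidly in $X$.

If $F$ has compact support in $X>0$, then $\mathcal E(\mathcal JF)=\varepsilon\tau\|\phi\|^4\int F'^2+O(\varepsilon^2)$. Comparison with (16) shows that $\tau>0$. Moreover, $\|\mathcal JF\|^2$ is of order $1/\varepsilon$, so $2\Delta$ belongs to the spectrum of $H_0$. Together with (16) this proves that **the gap of the MG chain equals $2\Delta$**.

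**Scattering lengths.** By (26), the source $\sigma=(H_0-2\Delta)(N\Psi+\Psi^{(1)})$ decays exponentially. By (16) it defines a bounded functional on the completion of the finitely supported states in the norm $\mathcal E^{1/2}$. Hence $(H_0-2\Delta)\Gamma=-\sigma$ has a solution $\Gamma=u\Psi+\chi$ in this completion. The completion also contains $\Psi$, as (22) shows with slowly varying cutoffs.

The solution converges exponentially, by Widman's hole-filling argument [17]. Apply (16) to the restriction of $\Gamma-u_M\Psi$ to $N>M$, and evaluate its energy from the equation for $\Gamma$. For $\mathcal T_M=\sum_{N\ge M}(d_N^2+\|\chi_{N+1}\|^2)$ this gives

$$\mathcal T_M\le{\rm const}\left(\|\chi_M\|^2+e^{-\gamma M}\right)\le{\rm const}\left(\mathcal T_{M-1}-\mathcal T_M+e^{-\gamma M}\right).$$

Thus $\mathcal T_M$ decays exponentially, and $u_N$ tends to a limit $a$. We have constructed a solution of $H_0\Theta=2\Delta\Theta$ with

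$$\Theta_N=(N+a)\Psi_N+\Psi_N^{(1)}+\Omega_N,\qquad\|\Omega_N\|=O(e^{-\gamma N}). \tag{29}$$

This defines the scattering lengths: $a=a_s$ for $\beta=0$, and $a=a_t$ for $\beta\neq0$.

**Counting the levels.** Now put $g=\varepsilon^3$. The problem

$$-\tau F''+\tfrac34XF=eF,\qquad F(0)=F(\infty)=0 \tag{30}$$

has the simple eigenvalues $e_n=|z_n|(9\tau/16)^{1/3}$.

Fix $\beta$ and $e$. Take unit vectors in the spectral subspace of $H_g$ for an interval of width $o(\varepsilon^2)$ around $2\Delta+e\varepsilon^2$. By (16), the quantities $u_3^2$, $\sum d_N^2$, $\sum\|\chi_N\|^2$ and $\sum_{N\le2}\|\psi_N\|^2$ are $O(\varepsilon^2)$. The mean of $1/\mathcal N$ over words is $O(1/N)$, so the Schwarz inequality also gives $\sum Nu_N^2\le{\rm const}\,\langle\mathcal N\rangle=O(1/\varepsilon)$.

The profiles $\varepsilon^{-1/2}u_{X/\varepsilon}$ therefore have a subsequence converging in $L^2$ to an $H^1$ function that vanishes at $X=0$. Scalar products pass to the limit, up to the factor $\|\phi\|^4$. Testing against $\mathcal JF$ with compactly supported $F$, and using (28), shows that the limit solves (30).

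Consequently the spectrum of $(H_g-2\Delta)/\varepsilon^2$ accumulates only at the points $e_n$. Its total multiplicity near each of them is at most one.

**Energies.** Let $F$ solve (30) with $e=e_n$, take $a$ from (29), and set

$$\psi=\mathcal JF+\varepsilon F'(0)\Omega,\qquad E=2\Delta+e_n\varepsilon^2+(w_0-\tfrac34a)\varepsilon^3 .$$

Since $F(0)=F''(0)=0$, the term with $\Omega$ cancels the sum containing $\rho^{(k)}$ in (28), up to $O(\varepsilon^3e^{-\gamma N})$. The residual $\zeta=(H_g-E)\psi$ is

$$\zeta=\varepsilon^3(w-w_0)\mathcal JF-\tfrac34\sum_{k=1}^4k\,\varepsilon^{k+2}F^{(k-1)}\Psi^{(k)}+\tau'\varepsilon^4\mathcal JF^{(4)}+O(\varepsilon^5)+O(\varepsilon^3e^{-\gamma N}).$$

The norm of $\psi$ is of order $\varepsilon^{-1/2}$. Equation (27) and the statements preceding it give

$$\|\zeta\|=O(\varepsilon^2),\qquad\sum_N\langle\Psi_N,\zeta_N\rangle^2=O(\varepsilon^6),\qquad\frac{\langle\psi,\zeta\rangle}{\|\psi\|^2}=e_n'\varepsilon^4+O(\varepsilon^5). \tag{31}$$

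The coefficient $e_n'$ is an integral involving only $F$ and the limits that are independent of $\beta$. The exponentially localized terms enter the quotient at order $\varepsilon^5$, because $\|\psi_N\|=O(\varepsilon(N+1))$.

Let $\mathcal B=H_g-2\Delta+\varepsilon^2$. Its quadratic form dominates $\varepsilon^2\sum u_N^2$ and the right side of (16). The first two estimates in (31) thus imply $\|\mathcal B^{-1/2}\zeta\|=O(\varepsilon^2)$.

Split $\psi=\psi_\parallel+\psi_\perp$, where $\psi_\parallel$ belongs to the spectrum within a small fixed multiple of $\varepsilon^2$ from $E$. On the rest of the spectrum, $|H_g-E|\ge{\rm const}\cdot\mathcal B$. Hence

$$\|\mathcal B^{1/2}\psi_\perp\|=O(\varepsilon^2),\qquad\langle\psi_\perp,\zeta\rangle=O(\varepsilon^4). \tag{32}$$

In particular $\psi_\parallel\ne0$, and by the counting argument it is an eigenvector. By (31) and (32), its eigenvalue is $E+e_n'\varepsilon^4+O(\varepsilon^5)$.

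Each $n$ thus has exactly one state for each $\beta$. These four states are invariant as a space under spin rotations, so they form one singlet and one triplet. Returning to $H$ through (4) gives (2), with $\alpha=2w_0-2\Delta$, and the splitting in (3).

**Spectral weight.** In the normalization of Ref. [7], $Z_n$ at $K=\pi$ is the probability of the single triplet, which is the empty word. Equations (16) and (32) show that, at fixed $N$,

$$(\psi_\parallel)_N=\varepsilon F'(0)\Theta_N+O(\varepsilon^2).$$

For the lowest level $\psi_\parallel$ has one sign, so $\Theta$ has one sign too. The jumps connect all words with given $\beta$, by (7) and the growth rules. A nonzero solution of one sign therefore cannot vanish anywhere, and $\Theta_0\ne0$.

Multiplying (30) by $F'$ and integrating gives $\tau F'(0)^2=\frac34\int F^2$. This proves the second formula in (3), with

$$Z=\frac{3\,\Theta_0^2}{2\tau\|\phi\|^4}>0 . \tag{33}$$

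**Size of the coefficients.** The following estimate is an approximation and is not part of the proof. Keep only functions of $N$, which is the variational space of Ref. [3]. Then $2\Delta=\frac14$ and $\tau=\frac12$, and the $\delta^{2/3}$ term of (2) reduces to that of Ref. [7].

The threshold equation becomes a three-term recursion. For the triplet its solution is $f_N=1,\frac34,\frac7{16},\frac{149}{576}$ at $N=0,\dots,3$. For the singlet it is $f_N=1,\frac34,\frac{23}{48}$ at $N=1,2,3$. These give $a_t=\frac{80}{23}$, $a_s=\frac85$ and $\Theta_0=\frac{96}{23}$.

The resulting splitting is about $2.8\delta$, compared with the series value $2.25(5)\delta$ [8]. The resulting $Z\approx52$ is far above $\frac32$. This suggests that the linear law for the weight sets in only at very small $\delta$, which may explain the disagreement with series expansions noted in Ref. [7].

## VI. Conclusions

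We have established the confinement picture near the Majumdar–Ghosh point without truncating the Hilbert space. At $\delta=0$ the spinon gap obeys (1). A pair with zero total momentum neither binds below its threshold nor resonates there, so the gap of the chain is $2\Delta$.

At small $\delta$ the low levels are exactly the Airy triplets and singlets (2). Their splitting is $\frac32(a_t-a_s)\delta$, independent of $n$. The first correction is at most of order $\delta^{5/3}$, which is the form tested in Ref. [8] and attributed there to Ref. [7]. The triplet weight vanishes linearly in $\delta$ with the nonzero coefficient (33). This confirms the exponent of Ref. [7] and excludes the exponent $\frac13$.

The proof applies on the line $2J_2=1-\delta$, at $K=0$ or $\pi$ and fixed $n$. It does not determine the numerical value or sign of $a_t-a_s$, or the numerical value of $Z$. The line $J_2=\frac12$ and the coupled chains of Ref. [7] have fluctuating ground states and are not covered.
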